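\documentclass[draftclsnofoot,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cH}{\mathcal{H}}
\begin{document}

\title{Conferencing common parts: extraction rate, channel capacity and the necessity of coset codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Three bits that sum to zero need not share a common part in the sense of G\'acs and K\"orner, yet coset codes can exploit their dependence. Padakandla and Pradhan called such dependence a conferencing common part and linked it to the need for structured codes in networks. We prove coding theorems and converses for it. First, for any finite source observed by $K$ terminals and any abelian group code, we give a single-letter formula for the largest rate at which the terminals can extract uniform codewords without communicating. The formula allows privacy against any family of coalitions, and the converse is strong. Second, we determine the capacity region of every discrete memoryless multiple access channel whose messages are the components of such codewords. Coset codes achieve it. Third, we prove that linearity is necessary in two settings. For triples without pairwise common parts, every extractor of zero-sum shares is linear up to $o(n)$ bits. On the additive broadcast channel of Padakandla and Pradhan, at its threshold, every code achieving their rate triple is a coset code up to $o(n)$ bits.
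\end{abstract}

\section{Introduction}

G\'acs and K\"orner \cite{GK} asked how much common randomness two terminals can extract from correlated sources without communicating. They showed that block coding gains nothing over a function that both can compute from a single letter, the \emph{common part}; see also Witsenhausen \cite{Wit}. The best use of a common part over a multiple access channel (MAC) was found by Slepian and Wolf \cite{SW}, and for many users by Han \cite{Han}. In both cases superposition of unstructured codes is optimal.

Padakandla and Pradhan \cite{PP} showed that coset codes beat superposition and binning on a three user discrete broadcast channel ($3-$DBC). They traced the gain to dependence of the kind present in $(X,Y,X\oplus Y)$, named it a \emph{conferencing} common part, and anticipated rate regions formed as unions over algebraic objects. Their proposal raises three questions. How much of this dependence does a general source contain? What is its best use over a general channel? Is algebraic structure necessary, or only convenient?

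Our main result, theorem \ref{thm:rate}, answers the first question. The target is an arbitrary abelian group code, which covers common randomness, zero-sum shares and all linear secret sharing schemes. We obtain the extraction rate for every finite source and any number of terminals. The repetition code gives back the theorem of G\'acs and K\"orner.

Theorem \ref{thm:mac} answers the second question for the MAC, with no assumption on the channel law. The capacity region is a union of single-letter regions over groups of growing size, and the union converges exponentially fast. Theorems \ref{thm:lin} and \ref{thm:bc} address the third question, for sources and for the channel of \cite{PP}. They constrain all codes, whereas the converse in \cite{PP} concerns one family of random ensembles.

Why does extraction have a single-letter answer? If all but one source letter is fixed, an errorless extractor becomes a letterwise map into the target code. Such maps form a group, so they can be added with random coefficients to form a hash. Whatever these maps cannot distinguish is therefore lost to every extractor, and whatever they can distinguish is recovered by hashing.

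Related Works: Structured codes entered network information theory with K\"orner and Marton \cite{KM}. Marton's region is now known to be sub-optimal even with two receivers \cite{HLL}. The closest works to ours are by Heidari, Shirani and Pradhan \cite{HSP} and Heidari and Pradhan \cite{HP}. They define additive common parts through letterwise maps and derive sufficient conditions for transmission over a MAC. We show that letterwise maps suffice for extraction, and we give a matching converse for the MAC when the messages are uniform on a group code.

Secret common randomness without communication is treated in \cite{CMVZ}, two-party secure non-interactive simulation in \cite{KMN,ANP}, and local conversion between linear sharing schemes in \cite{CDI}. The letterwise maps extend the abelian embeddings of Bhangale, Khot and Minzer; see \cite{BKLM}. Our achievability proofs adapt universal hashing \cite{ILL} and the subgroup bounds familiar from group codes \cite{CF}. The use of combinatorial lines in our converse follows Verbitsky \cite{Ver}. The walks in section \ref{sec:linproof} adapt the path trick of \cite{BKLM}. Both necessity theorems rest on the proof of Marton's conjecture by Gowers, Green, Manners and Tao \cite{GGMT,GGMT2}.

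Section \ref{sec:def} contains definitions and tools. Sections \ref{sec:rate}, \ref{sec:mac} and \ref{sec:nec} take up the three questions in order, and section \ref{sec:conc} lists what remains open. The longer proofs follow it.

\section{Common parts: definitions and preliminaries}
\label{sec:def}

\subsection{Notation}
Logarithms are to base $2$. We write $h_b$ for binary entropy, $a*b=a(1-b)+(1-a)b$ and $[K]=\{1,\dots,K\}$. The notation $B<\Lambda$ means that $B$ is a proper subgroup of $\Lambda$. For a function $\pi$ of one letter, $\pi^n$ is its letterwise extension.

A source $S=(S_1,\dots,S_K)$ has probability mass function (PMF) $\mu$ with finite support $\Omega\subseteq\cS_1\times\dots\times\cS_K$. Every symbol of each $\cS_k$ occurs. The block $S^n$ consists of independent copies $S(1),\dots,S(n)$, and terminal $k$ observes $S_k^n$. For $J\subseteq[K]$, let $S_J=(S_k:k\in J)$.

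\subsection{Definitions: extractor, achievability and embeddings}
A \emph{group code} is a nonzero subgroup $\Lambda$ of a product $G_1\times\dots\times G_K$ of finite abelian groups. Let $\Lambda_J$ be the subgroup of codewords that vanish on $J$, so that $\Lambda_\emptyset=\Lambda$. We regard $\Lambda^m$ as a subgroup of $G_1^m\times\dots\times G_K^m$.

\begin{definition}
An $(n,m)$ extractor $f$ consists of maps $f_k:\cS_k^n\to G_k^m$. Its output is $A=(f_k(S_k^n))_{k\in[K]}$. A PMF on $\cS_J^n\times\Lambda^m$ is \emph{$J$-ideal} if, given the first coordinate, the second is uniform on a coset of $\Lambda_J^m$. Let $\xi_J(f)$ be the total variation distance from the PMF of $(S_J^n,A)$ to the nearest $J$-ideal PMF.
\end{definition}

Thus $\xi_\emptyset$ is the distance of the output from $m$ independent uniform codewords. For nonempty $J$, a small $\xi_J$ says that the coalition $J$ learns nothing about the output beyond its own components. An eavesdropper is a terminal with $G_k=\{0\}$.

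\begin{definition}
Let $\mathcal J$ be a family of subsets of $[K]$ containing $\emptyset$, and let $\xi=\max_{J\in\mathcal J}\xi_J$. A rate $R$ is achievable if there are $(n,m_n)$ extractors with $m_n/n\to R$ and $\xi\to0$. The supremum of achievable rates is $C(\mu,\Lambda,\mathcal J)$.
\end{definition}

\begin{definition}
An \emph{embedding} $\sigma$ consists of maps $\sigma_k:\cS_k\to G_k$, not necessarily injective, such that $\sigma(\omega)=(\sigma_k(\omega_k))_k$ lies in $\Lambda$ for every $\omega\in\Omega$. The embeddings form a finite abelian group $\mathcal E$. For a subgroup $B$ of $\Lambda$, let
\[
\phi_B(\omega)=\big(\sigma(\omega)+B:\sigma\in\mathcal E\big).
\]
\end{definition}

The group $\mathcal E$ is the solution set of a finite system of linear equations. It depends on $\mu$ only through $\Omega$.

\subsection{Tools}
\emph{Density Hales--Jewett theorem} \cite{FK}. A \emph{line} in $\Omega^d$ is given by a word over $\Omega\cup\{\star\}$ with at least one $\star$. Its point indexed by $\omega\in\Omega$ is obtained by writing $\omega$ for every $\star$. For each $\eta>0$ there is a $d$ such that every subset of $\Omega^d$ of density at least $\eta$ contains a line.

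\emph{Marton's conjecture} \cite{GGMT,GGMT2}. For random variables in a finite vector space over $\F_p$, $p$ prime, let $d[X;X']=H(X-X')-\frac12H(X)-\frac12H(X')$, evaluated on independent copies. There is a subspace $\cH$ such that, with $U_\cH$ uniform on $\cH$,
\begin{equation}\label{eq:pfr}
d[X;U_\cH]+d[X';U_\cH]\le c_p\,d[X;X'].
\end{equation}
Here $c_p$ depends only on $p$, and $c_2=11$. We have $d[X;U_\cH]=H(X\bmod\cH)+\frac12(\log|\cH|-H(X))$ and $H(X)\le H(X\bmod\cH)+\log|\cH|$. Hence
\begin{equation}\label{eq:mod}
H(X\bmod\cH)\le2d[X;U_\cH],\qquad \log|\cH|\le H(X)+2d[X;U_\cH].
\end{equation}

\emph{Entropic Balog--Szemer\'edi--Gowers lemma} \cite[Appendix A]{GGMT}. For jointly distributed $X,X'$ and $Z=X+X'$,
\begin{equation}\label{eq:bsg}
\sum_zP(Z=z)\,d[(X|Z=z);(X'|Z=z)]\le3I(X;X')+2H(Z)-H(X)-H(X').
\end{equation}

We also need a quantitative form of the G\'acs--K\"orner theorem. It follows from standard tensorization arguments, given in appendix \ref{app:views}.

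\begin{lemma}\label{lem:views}
Let $\nu$ be a PMF on a finite set $\mathcal W$ with smallest mass $\nu_*>0$. Let $\pi_1,\dots,\pi_t$ be functions on $\mathcal W$, called \emph{views}. Join two letters if some view agrees on them, and let $\pi_0$ label the connected components. For any $(T,W^n)$ in which $W^n$ has PMF $P$,
\[
I(T;W^n|\pi_0^n)\le\kappa\sum_{j=1}^t\big[I(T;W^n|\pi_j^n)+D(P\|\nu^n)\big],
\qquad\kappa=\frac{2|\mathcal W|^2}{\nu_*}\Big(2+\ln\frac1{\nu_*}\Big).
\]
\end{lemma}

\section{Conferencing common information of an arbitrary source}
\label{sec:rate}

\subsection{The extraction rate}
\begin{thm}\label{thm:rate}
For every source, group code and family of coalitions,
\begin{equation}\label{eq:main}
C(\mu,\Lambda,\mathcal J)=\min_{J\in\mathcal J}\ \min_{B<\Lambda_J}\frac{H(\phi_B(S)|S_J)}{\log|\Lambda_J/B|}.
\end{equation}
Moreover, $\xi\to1$ for every sequence of extractors with $\liminf m_n/n>C(\mu,\Lambda,\mathcal J)$.
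\end{thm}

A coalition with $\Lambda_J=\{0\}$ contributes no term. Achievability is proved below and the converse in section \ref{sec:conv}.

If $\Lambda$ is a repetition code, every $\phi_B$ with $B<\Lambda$ is equivalent to the G\'acs--K\"orner common part. For the zero-sum code on three terminals, $\Lambda\cong\F_p^2$, and the proper subgroups are $\{0\}$ and $p+1$ lines. This gives the following.

\begin{corollary}\label{cor:three}
Let $\Lambda=\{\lambda\in\F_p^3:\lambda_1+\lambda_2+\lambda_3=0\}$ with $p$ prime, and let $U_k=(\sigma_k(S_k):\sigma\in\mathcal E)$. Then
\[
C(\mu,\Lambda,\{\emptyset\})\log p=\min\Big\{\tfrac12H(U_1,U_2),\ \min_{(a,b)\in\F_p^2\setminus\{0\}}H(aU_1+bU_2)\Big\}.
\]
\end{corollary}

\begin{example}
Let $S_1,S_2$ be independent Bernoulli$(\tau)$ bits, $0<\tau<1$, and take the zero-sum code.
\begin{enumerate}
\item If $S_3=S_1\oplus S_2$, the rate is $h_b(\tau)$ for $p=2$ and zero for odd $p$.
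\item If $S_3$ is the integer sum, the rate is $h_b(\tau)/\log p$ for every $p$. Privacy against each single terminal lowers it to $2\tau(1-\tau)/\log p$.
\item If $S_3=S_1\vee S_2$, all embeddings are constant and the rate is zero. A bivariate functional relation is therefore not enough for extraction.
\end{enumerate}
\end{example}

\begin{example}
Over $\F_3$, let $S_1$ be uniform, $S_2=S_1+N$ and $S_3=-S_1-S_2$, where $N$ is independent of $S_1$ and has full support. The embeddings are affine, and the rate is $H(S_2-S_1)/\log3$. It is set by a linear combination that no terminal observes. Terms of this kind arise in the encoder analysis of \cite{PP}. For extraction, no code can remove them.
\end{example}

\subsection{Description of the coding technique}
Choose embeddings $\sigma^{li}$, $l\in[m]$, $i\in[n]$, independently and uniformly from $\mathcal E$. The $l$th output of terminal $k$ is $\sum_i\sigma^{li}_k(S_k(i))$. The joint output always lies in $\Lambda^m$, so only its distribution needs analysis.

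\subsection{Proof of achievability}
For $s,s'\in\Omega^n$, define the subgroup
\[
B(s,s')=\sum_{i=1}^n\{\sigma(s(i))-\sigma(s'(i)):\sigma\in\mathcal E\}.
\]
A homomorphism maps a uniform element to a uniform element of its image. Hence $f(s)-f(s')$ is uniform on $B(s,s')^m$, and
\[
P\big(f(s)=f(s')\big)=|B(s,s')|^{-m}.
\]
If $B(s,s')=B$, then $\phi_B^n(s)=\phi_B^n(s')$. If $s_J=s'_J$, then $B(s,s')\subseteq\Lambda_J$.

Let $C^*$ be the right side of (\ref{eq:main}), let $0<2\eta<C^*$, and let $m\le n(C^*-2\eta)$. Fix $J\in\mathcal J$. Call $s$ typical if, for all $B<\Lambda_J$,
\[
P\big(\phi_B^n(S^n)=\phi_B^n(s)\,\big|\,S_J^n=s_J\big)\le2^{-n(H(\phi_B(S)|S_J)-\eta)}.
\]
The source is typical with probability tending to one.

Fix a value $z$ of $S_J^n$. Restrict the conditional PMF of $S^n$ given $z$ to typical sequences, without renormalizing. Let $w$ be the resulting mass and $q$ the image measure under $f$. All outputs compatible with $z$ lie in one coset of $\Lambda_J^m$; let $u$ be the uniform PMF on it. By the Cauchy--Schwarz inequality,
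\begin{align*}
\E\|q-wu\|_1^2&\le|\Lambda_J|^m\,\E\sum_aq(a)^2-w^2\\
&\le\sum_{B<\Lambda_J}|\Lambda_J/B|^m\,2^{-n(H(\phi_B(S)|S_J)-\eta)}.
\end{align*}
In the second step we sorted pairs $(s,s')$ by $B(s,s')$; those with $B(s,s')=\Lambda_J$ contribute at most $w^2$. Each remaining term is at most $2^{-n\eta}$. Averaging over $z$ gives $\E\,\xi_J(f)\to0$. Since $\mathcal J$ is finite, some deterministic choice of $f$ has $\xi\to0$.

\section{Capacity region of the MAC with conferencing common messages}
\label{sec:mac}

\subsection{The capacity region}
Let $W(y|x_1,\dots,x_K)$ be a discrete memoryless MAC with output alphabet $\mathcal Y$. Let $\Lambda^{(1)},\dots,\Lambda^{(t)}$ be group codes on $K$ terminals. The messages $M_j$, $j\in[t]$, are independent, and $M_j$ is uniform on $(\Lambda^{(j)})^{m_j}$. Transmitter $k$ knows only the $k$th component of each codeword. The receiver must recover $M=(M_1,\dots,M_t)$ from $n$ channel uses. The capacity region $\mathbb C$ is the closure of the set of limits of $(m_j/n)_j$ attainable with vanishing average error probability.

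A repetition code supported on a subset of the transmitters is an ordinary common message, so the models of \cite{SW,Han} are special cases. The binary zero-sum code describes three transmitters that hold two messages and their modulo-$2$ sum.

Let $B=(B_1,\dots,B_t)$ range over tuples of subgroups $B_j\subseteq\Lambda^{(j)}$. For a tuple $U=(U_1,\dots,U_t)$ of vectors over these groups, let $U/B$ be obtained by reducing each entry of $U_j$ modulo $B_j$.

\begin{definition}
Let $U$ be uniform on $\prod_j(\Lambda^{(j)})^d$. A test channel consists of a finite time sharing variable $Q$ independent of $U$, and inputs $X_k$ that are functions of $Q$ and the $k$th components of $U$. Let $\beta_d$ be the set of nonnegative $(R_1,\dots,R_t)$ such that, for some test channel and all $B$,
\begin{equation}\label{eq:mac}
\sum_jR_j\log|B_j|\le I(U;Y|U/B,Q).
\end{equation}
\end{definition}

There are finitely many choices of input maps, and $Q$ only mixes them. Hence $\beta_d$ is an explicit polytope.

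\begin{thm}\label{thm:mac}
Let $N$ be the sum over $j$ of the number of subgroups of $\Lambda^{(j)}$, and let $\epsilon_d=N|\mathcal Y|2^{-d}/\ln2$. For every $d$ we have $\beta_d\subseteq\mathbb C$, and every $R\in\mathbb C$ satisfies $((R_j-\epsilon_d)^+)_j\in\beta_d$. In particular, $\mathbb C$ is the closure of $\bigcup_d\beta_d$ and is computable to any accuracy.
\end{thm}

\begin{example}
Take the binary zero-sum code and binary inputs. Let $Y=(X_1,X_2)$ if $X_1\oplus X_2\oplus X_3=0$, and let $Y$ be uniform noise otherwise. With $d=1$ and $X_k$ the $k$th component of $U$, the rate $R=1$ is achievable. Inputs that are independent given $Q$ cannot give $I(X_1X_2X_3;Y|Q)=2$. Independently drawn codebooks therefore fall short, as in the examples of \cite{HSP}.
\end{example}

\subsection{Proof of achievability}
Let $q$ be a common exponent of the groups, and regard $M_j$ as a row vector. At time $i$, set
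\[
U_j(i)=M_j\mathbf G_j(i)+D_j(i),
\]
where $\mathbf G_j(i)$ is a uniform $m_j\times d$ matrix over $\mathbb Z_q$ and $D_j(i)$ is a uniform dither. These and the time sharing symbols $Q(i)$ are all independent. The operations act componentwise, so each transmitter can compute its components of $U(i)$ and hence its input. The receiver looks for the unique message whose $U^n$ is jointly typical with $(Q^n,Y^n)$.

Consider $M'\ne M$, and let $B_j$ be the subgroup generated by the entries of $M_j'-M_j$. At most $\prod_j|B_j|^{m_j}$ messages give a fixed $B$. The differences $U'(i)-U(i)$ are independent and uniform on $\prod_jB_j^d$. Because of the dither, they are independent of $(U^n,Q^n,Y^n)$. Thus $U'(i)$ is a conditionally independent copy of $U(i)$ given $U(i)/B$.

It follows that $M'$ passes the test with probability at most $2^{-n(I(U;Y|U/B,Q)-\eta)}$, where $\eta>0$ is arbitrarily small. For $R\in\beta_d$, take $m_j=\lfloor n(R_j-2\eta)^+\rfloor$. The union bound and (\ref{eq:mac}) show that the error probability vanishes.

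\subsection{Proof of the converse}
Let $\iota$ be a uniform time index, and let $X,Y$ be the inputs and output at that time. Fano's inequality and memorylessness give, for each $B$,
\begin{equation}\label{eq:fano}
\sum_j\frac{m_j}n\log|B_j|=\frac1nH(M|M/B)\le H(Y|M/B,\iota)-H(Y|X)+o(1).
\end{equation}
We now replace $M$ by a variable of fixed size. Generate it as $M_j=U_j\mathbf G_j+D_j$, with $U$ uniform, $\mathbf G_j$ a uniform $d\times m_j$ matrix over $\mathbb Z_q$, and $D_j$ uniform, all independent. With $Q=(\iota,\mathbf G,D)$, the encoders define a test channel. It suffices to show
\begin{equation}\label{eq:sample}
H(Y|M/B,\iota)-H(Y|U/B,Q)\le\epsilon_d.
\end{equation}

Let $\bar p$ and $\hat p$ be the PMFs of $Y$ given $(M/B,\iota)$ and $(U/B,Q)$ respectively. The second pair determines the first, so the left side of (\ref{eq:sample}) equals $\E D(\hat p\|\bar p)$. Let $U'=U+V$ with $V$ independent and uniform on $\prod_jB_j^d$. Let $M'$ and $X'$ be the message and inputs produced by $U'$. Bounding divergence by $\chi^2$-divergence,
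\[
(\ln2)\,\E D(\hat p\|\bar p)\le\E\sum_{y:\bar p(y)>0}\frac{W(y|X)W(y|X')}{\bar p(y)}-1.
\]

Condition on $V$. Suppose the entries of each $V_j$ generate $B_j$. Then $M'-M$ is uniform on $\prod_jB_j^{m_j}$ and independent of $(M,\iota)$. So $X$ and $X'$ are conditionally independent copies given $(M/B,\iota)$, and the expectation equals $1$. For any other $V$ it is at most $|\mathcal Y|$, because $W(y|X')\le1$.

A proper subgroup of $B_j$ contains all $d$ entries of $V_j$ with probability at most $2^{-d}$. The second case therefore has probability at most $N2^{-d}$, which proves (\ref{eq:sample}).

Thus (\ref{eq:mac}) holds with slack $\epsilon_d+o(1)$, and compactness removes the $o(1)$. Given $B$, replace $B_j$ by $\{0\}$ whenever $R_j\le\epsilon_d$. This does not increase the right side of (\ref{eq:mac}). Every remaining nonzero $B_j$ has $\log|B_j|\ge1$, so lowering the rates by $\epsilon_d$ absorbs the slack.

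\section{Necessity of coset codes}
\label{sec:nec}

Theorems \ref{thm:rate} and \ref{thm:mac} show that additive maps suffice. We now give two settings in which all good codes are close to linear.

\subsection{Sources without pairwise common parts}
Call a triple \emph{pairwise connected} if the bipartite support graph of each pair $(S_j,S_k)$ is connected. Equivalently, no two terminals have a nontrivial common part.

\begin{thm}\label{thm:lin}
For every pairwise connected triple and prime $p$ there is a constant $c$ with the following property. Let $V$ be a finite vector space over $\F_p$, let $f_k:\cS_k^n\to V$ be arbitrary, and put
\[
\Delta=H\big(f_1(S_1^n)+f_2(S_2^n)+f_3(S_3^n)\big).
\]
Then there are maps $\sigma^i_k:\cS_k\to V$, with $\sum_k\sigma^i_k(\omega_k)=0$ for all $i\in[n]$ and $\omega\in\Omega$, such that
\[
H\Big(f_k(S_k^n)-\sum_{i=1}^n\sigma_k^i(S_k(i))\Big)\le c\,\Delta,\qquad k=1,2,3.
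\]
\end{thm}

The constant does not depend on $n$ or $V$. The proof is in section \ref{sec:linproof}. A zero-sum extractor with vanishing error has $\Delta=o(n)$ by Fano's inequality. It therefore differs by $o(n)$ bits of entropy from one of the maps used in section \ref{sec:rate}.

The hypothesis cannot be dropped. If terminals $1$ and $2$ have a common part, any non-additive function $g$ of it gives a triple $(g,-g,0)$ with $\Delta=0$.

\subsection{The additive $3-$DBC}
Example 1 of \cite{PP} has binary inputs $X_1,X_2,X_3$ and outputs
\[
Y_1=X_1\oplus X_2\oplus X_3\oplus N_1,\qquad Y_2=X_2\oplus N_2,\qquad Y_3=X_3\oplus N_3.
\]
We take independent Bernoulli noises with parameters $\delta_1,\delta,\delta\in(0,\frac12)$. The average weight of $X_1$ is at most $\tau\in(0,\frac12)$. One encoder sends independent private messages $M_1,M_2,M_3$. If $\tau*\delta_1\le\delta$, coset codes achieve \cite{PP}
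\begin{equation}\label{eq:corner}
\big(h_b(\tau*\delta_1)-h_b(\delta_1),\ 1-h_b(\delta),\ 1-h_b(\delta)\big).
\end{equation}

\begin{thm}\label{thm:bc}
Let $\gamma=h_b(\delta)-h_b(\tau*\delta_1)\ge0$. Consider any codes with vanishing error, cost at most $\tau+o(1)$ and rates tending to (\ref{eq:corner}). There is a random linear code $\cH\subseteq\F_2^n$ such that the cosets $\mathcal K_k=X_k^n+\cH$, $k=2,3$, satisfy
\[
\E\log|\mathcal K_k|\le H(X_k^n)+22\gamma n+o(n),\qquad I(\mathcal K_k;X_k^n)\le23\gamma n+o(n).
\]
\end{thm}

The proof is in appendix \ref{app:bc}. At the threshold $\gamma=0$, each codeword lies in a coset code of the same rate as its codebook, and the identity of that coset carries only $o(n)$ bits about the codeword. Some randomness in $\cH$ is unavoidable, since one message bit may select between two linear codes.

\section{Concluding remarks}
\label{sec:conc}

Conferencing common parts now have an extraction theorem and a MAC capacity theorem, as ordinary common parts do. We have not determined the capacity region of the general $3-$DBC. The converse in section \ref{sec:mac} needs only upper bounds on output entropies, whereas a broadcast converse also needs lower bounds.

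We have also not treated non-abelian targets. Finally, theorem \ref{thm:lin} does not extend as stated to four terminals. For a uniform progression $(x,x+u,x+2u,x+3u)$ over $\F_5$, every quadratic map $g$ satisfies
\[
g(x)-3g(x+u)+3g(x+2u)-g(x+3u)=0.
\]
By theorem \ref{thm:rate}, such maps never raise the extraction rate.

\section{Proof of the converse in theorem \ref{thm:rate}}
\label{sec:conv}

Fix $J\in\mathcal J$ and $B<\Lambda_J$. Suppose $\xi_J\le1-\delta$ for some $\delta>0$ along an infinite sequence of $n$. We prove that, along this sequence,
\begin{equation}\label{eq:goal}
m\log|\Lambda_J/B|\le nH(\phi_B(S)|S_J)+o(n).
\end{equation}
This implies both the converse and its strong form. We repeatedly use the following fact. For functions $T,Z$ on $\Omega^n$ and any PMF $P$ on $\Omega^n$,
\begin{equation}\label{eq:change}
0\le\E_P[-\log\mu^n(T|Z)]-H_P(T|Z)\le D(P\|\mu^n).
\end{equation}
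Indeed, the middle term is a conditional divergence.

\emph{Stage 1: the output has large entropy on a set of constant probability.} Let $Z=S_J^n$ and let $p$ be the PMF of $(Z,A)$. Choose a $J$-ideal $q$ with $\sum\min(p,q)\ge\delta$. Discard the pairs $(z,a)$ with $p(z,a)>3q(z,a)/\delta$, and those with $q(z)>3p(z)/\delta$. Each class contributes at most $\delta/3$ to the sum.

Let $E\subseteq\Omega^n$ be the set of sequences whose pair is retained. Then $\mu^n(E)\ge\delta/3$. On $E$ the output lies in $\Lambda^m$ and $p(a|z)\le9\delta^{-2}|\Lambda_J|^{-m}$.

Let $T(s)=f(s)+B^m$ for $s\in E$, and let $T$ take a separate dummy value outside $E$. Then $\mu^n(T|Z)\le9\delta^{-2}|\Lambda_J/B|^{-m}$ on $E$. Let $P=\mu^n(\cdot|E)$. We have $D(P\|\mu^n)\le\log(3/\delta)$, so (\ref{eq:change}) gives
\begin{equation}\label{eq:large}
H_P(T|Z)\ge m\log|\Lambda_J/B|-O(1).
\end{equation}

\emph{Stage 2: two equivalent letters can be merged.} Let $a\ne b$ be letters of $\Omega$ with $\phi_B(a)=\phi_B(b)$. Let $\pi_{ab}$ be the map on $\Omega$ that identifies $a$ with $b$ and nothing else.

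\begin{lemma}\label{lem:merge}
$H_P(T|\pi_{ab}^n)=o(n)$.
\end{lemma}
\begin{IEEEproof}
For $\gamma>0$, let $E_\gamma$ be the part of $E$ on which $\mu^n(T|\pi_{ab}^n)\le2^{-\gamma n}$. We always have $-\log\mu^n(T|\pi_{ab}^n)=O(n)$. By (\ref{eq:change}), it suffices to prove $\mu^n(E_\gamma)\to0$ for every $\gamma$. Suppose instead that $\mu^n(E_\gamma)\ge3\eta>0$ along a subsequence. Take $d$ from the density Hales--Jewett theorem for density $\eta$.

Let $\theta=n^{-2/3}$. Independently of the source, give each position an independent label, equal to each $l\in[d]$ with probability $\theta$ and blank otherwise. For $w\in\Omega^d$, form $S^n[w]$ by overwriting with $w_l$ every letter of $S^n$ labelled $l$.

The letters of $S^n[w]$ are independent, with a PMF $\mu_w$ satisfying $\mu_w/\mu=1+O(\theta)$. Hence $D(\mu_w^n\|\mu^n)=O(n\theta^2)\to0$. By Pinsker's inequality, the set $\{w:S^n[w]\in E_\gamma\}$ has expected density at least $3\eta-o(1)$. For large $n$ its density is thus at least $\eta$ with probability at least $\eta$. Consequently there is a fixed line for which the event $F$ that all its points map into $E_\gamma$ has probability at least $\eta'=\eta(|\Omega|+1)^{-d}$.

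Suppose $F$ occurs, and let the index $\omega$ run along the line. The input of terminal $k$ depends on $\omega$ only through $\omega_k$, and the output always lies in $\Lambda^m$. Each of the $m$ output codewords, as a function of $\omega$, is therefore an embedding. Let $S'$ and $S''$ be the sequences at the points indexed by $a$ and $b$. Since $\phi_B(a)=\phi_B(b)$, we get $T(S')=T(S'')$ on $F$.

Before conditioning on $F$, the pairs $(S'(i),S''(i))$ are independent. Their PMF $\nu$ has support $\{(\omega,\omega):\omega\in\Omega\}\cup\{(a,b)\}$, and $\nu_*\ge\theta$ for large $n$. Take the two coordinates as views. The components are then labelled by $\pi_{ab}$.

Conditioning on $F$ creates divergence at most $\log(1/\eta')$ from $\nu^n$, and makes $T(S')$ a function of either view. Lemma \ref{lem:views} yields
\[
H\big(T(S')\,\big|\,\pi_{ab}^n(S'),F\big)=O(\theta^{-1}\log\theta^{-1})=o(n).
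\]
On the other hand, the PMF of $S'$ given $F$ is supported on $E_\gamma$ and is at most $(1+O(\theta))^n\mu^n/\eta'$. Its divergence from $\mu^n$ is $o(n)$. By (\ref{eq:change}), the same entropy is at least $\gamma n-o(n)$, a contradiction.
\end{IEEEproof}

\emph{Stage 3: all equivalent letters can be merged.} Apply lemma \ref{lem:views} to $P$, with $\nu=\mu$ and with all the maps $\pi_{ab}$ of stage 2 as views. The components are the level sets of $\phi_B$. Lemma \ref{lem:merge} then gives $H_P(T|\phi_B^n)=o(n)$. If $\phi_B$ is injective, this holds trivially. Therefore
\[
H_P(T|Z)\le H_P(\phi_B^n|Z)+o(n)\le\E_P[-\log\mu^n(\phi_B^n|Z)]+o(n).
\]
Under $\mu^n$, the variable in brackets has mean $nH(\phi_B(S)|S_J)$ and variance $O(n)$. Since $P\le(3/\delta)\mu^n$, its mean under $P$ differs by $O(\sqrt n)$. Together with (\ref{eq:large}), this proves (\ref{eq:goal}).

\section{Proof of theorem \ref{thm:lin}}
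\label{sec:linproof}

Implied constants depend only on $\mu$ and $p$, and we may assume $|\Omega|\ge2$. Let $\mu_1$ be the PMF of $S_1$. Let $\chi(x)\in\F_p^{\cS_1}$ be the indicator vector of $x$. We first build two couplings. With them we show that a sum of values of $f_1$ is nearly determined by letterwise counts modulo $p$. Inequality (\ref{eq:pfr}) then gives linearity.

\subsection{Step I: Two couplings}
\begin{lemma}\label{lem:walk}
There is a random walk $(\omega^0,\dots,\omega^\ell)$ in $\Omega$ with the following properties. Each entry has PMF $\mu$. Each step preserves the first or the second component, according to a fixed schedule. The two ends are independent. Every constant walk has positive probability.
\end{lemma}
\begin{IEEEproof}
Start from $\mu$ and alternately redraw the triple given its first and given its second component. By connectivity, after enough steps the transition matrix $M$ is positive. Let $\Gamma$ be the trajectory, and choose an integer $s$ with $M(a,b)>\mu(b)/s$ for all $a,b$.

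Mark a trajectory from $a$ to $b$ with probability $\mu(b)/(sM(a,b))$. The mark has probability $1/s$ and is independent of the start. Given the mark, the ends are independent with PMF $\mu$.

If $\Gamma$ is unmarked, let $\Gamma'=\Gamma$. Otherwise let $\Gamma'$ be a conditionally independent marked trajectory with the same end. Then $\Gamma'$ has the law of $\Gamma$. A \emph{segment} is $\Gamma$ followed by the reversal of $\Gamma'$. All its entries have PMF $\mu$. An unmarked segment returns to its start, and a marked one ends at an independent sample of $\mu$.

Concatenate $s$ segments, of which exactly one, chosen uniformly, is marked. Draw each conditionally on its start and on whether it is marked. Given the marks, every start has PMF $\mu$, so each segment has the law described above. The two ends are independent. Constant segments have positive probability, whether marked or not.
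\end{IEEEproof}

\begin{lemma}\label{lem:leaves}
For all large $r$ there is a PMF $\rho$ of full support on $\cS_1^r$, with all marginals $\mu_1$, under which $\sum_j\chi(x_j)$ is uniform on the hyperplane of vectors with coordinate sum $r\bmod p$.
\end{lemma}
\begin{IEEEproof}
Let $\lambda$ have full support on $\cS_1$. Under $\lambda^r$, the sum tends to uniform on the hyperplane, since after translation it is an irreducible aperiodic random walk on a finite group. Reweight $\lambda^r$ by a function of the sum to make it exactly uniform. The result is exchangeable and has full support, and its marginal tends to $\lambda$.

Do this for the vertices $\lambda$ of a small simplex with $\mu_1$ in its relative interior. For large $r$, a convex combination of the results has marginal exactly $\mu_1$.
\end{IEEEproof}

\subsection{Step II: Sums depend only on counts}
\begin{lemma}\label{lem:counts}
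Let $r\ge p|\cS_1|$, and let $\rho$ have full support on $\cS_1^r$ and marginals $\mu_1$. If $(X_1^n,\dots,X_r^n)$ has PMF $\rho^n$, then
\[
H\Big(\sum_jf_1(X_j^n)\,\Big|\,\sum_j\chi^n(X_j^n)\Big)\le c(\mu,p,\rho)\,\Delta.
\]
\end{lemma}
\begin{IEEEproof}
Draw \emph{leaves} $(X_1,\dots,X_r)$ from $\rho$ and an independent \emph{centre} $\omega^0$ from $\mu$. Given these, draw $r$ independent walks. The $j$th has the law of lemma \ref{lem:walk}, conditioned to start at $\omega^0$ and to end with first component $X_j$. Because the ends in that lemma are independent, each walk has its unconditioned law. Let $\nu$ be the PMF of this star, restricted to its support. Take $n$ independent stars, and put $T=\sum_jf_1(X_j^n)$.

At each vertex of the star we now have a block with PMF $\mu^n$. Call $f_1+f_2+f_3$ its \emph{defect}; it has entropy $\Delta$. A step that preserves the first component does not change $f_1$. A step that preserves the second changes $f_1$ by the change in the defect minus the change in $f_3$. So the difference between the values of $f_1$ at leaf $j$ and at the centre is determined by the third components and the defects along walk $j$.

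For each $p$-element set $I\subseteq[r]$, let the view $\pi_I$ consist of the third components along the walks in $I$, together with the leaves outside $I$. The value at the centre occurs $p$ times in $\sum_{j\in I}f_1(X_j^n)$ and cancels. Hence
\[
H(T|\pi_I^n)\le p(\ell+1)\Delta.
\]
Add one more view consisting of all the leaves; it determines $T$. Lemma \ref{lem:views} gives $H(T|\pi_0^n)\le c(\mu,p,\rho)\Delta$. It remains to show that $\sum_j\chi(X_j)$ determines the component $\pi_0$ of a star.

By the last view, the component depends only on the leaves. We claim that $p$ equal leaves can be replaced by any other $p$ equal leaves without changing the component. Let $(x,y,z)$ and $(x',y',z)$ belong to $\Omega$. Consider two stars centred at these triples, with constant walks in $I$ and the same leaves outside $I$. Both have positive probability, and $\pi_I$ agrees on them. This replaces $x$ by $x'$ on $I$. The claim follows since the support graph of $(S_1,S_3)$ is connected.

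Fix a symbol $x_0$. Replace groups of $p$ equal leaves by $x_0$ until every other symbol occurs fewer than $p$ times. The resulting counts are determined by $\sum_j\chi(X_j)$, and $x_0$ occurs at least $p$ times.

Finally, a symbol $x\ne x_0$ at position $j$ can be exchanged with an $x_0$ at position $j'$. Turn a $p$-set $I\ni j'$ of $x_0$'s into $x$, and then turn $(I\setminus\{j'\})\cup\{j\}$ into $x_0$. These exchanges connect all arrangements with the same counts.
\end{IEEEproof}

\subsection{Step III: Each map is nearly additive}
Fix $r\ge p|\cS_1|$ and $\rho$ as in lemma \ref{lem:leaves}. Let $(X_1^n,\dots,X_r^n)$ have PMF $\rho^n$, and let $X_0^n$ be independent with PMF $\mu_1^n$. Put
\[
\Xi_j=\big(\chi^n(X_j^n),f_1(X_j^n)\big),\qquad\Sigma=\sum_{j=0}^r\Xi_j.
\]
The first coordinate of $\Sigma$ is uniform on an affine space of size $2^h$, where $h=n(|\cS_1|-1)\log p$. Let $\Sigma'$ be an independent copy. Lemma \ref{lem:counts}, applied to all $2r+2$ leaves, gives
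\[
h\le H(\Sigma)\le H(\Sigma+\Sigma')\le h+O(\Delta).
\]
Thus $d[\Sigma;-\Sigma]=O(\Delta)$. By (\ref{eq:pfr}) and (\ref{eq:mod}), there is a subspace $\cH$ with $H(\Sigma\bmod\cH)=O(\Delta)$ and $\log|\cH|\le h+O(\Delta)$.

Let $\cH_1$ be the projection of $\cH$ on the first coordinate, and let $V'=\{v:(0,v)\in\cH\}$. We have $h\le\log|\cH_1|+H(\Sigma\bmod\cH)$ and $|\cH|=|\cH_1||V'|$. Hence $\log|V'|=O(\Delta)$.

Choose a linear map $L_1$ with $(u,L_1u)\in\cH$ for $u\in\cH_1$, and extend it linearly to all $u$. Then $(u,v)\bmod\cH$ determines $(v-L_1u)\bmod V'$. Since $\Xi_0$ is independent of the other summands, $H(\Xi_0\bmod\cH)\le H(\Sigma\bmod\cH)$. Therefore
\[
H\big(f_1(S_1^n)-L_1\chi^n(S_1^n)\big)=O(\Delta).
\]
The same argument applies to the other two terminals. We obtain maps $g_k^i:\cS_k\to V$ such that $f_k(S_k^n)-\sum_ig_k^i(S_k(i))$ has entropy $O(\Delta)$ for each $k$.

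\subsection{Step IV: Making the relation exact}
Let $\psi_i(\omega)=\sum_kg_k^i(\omega_k)$ and $\Psi=\sum_i\psi_i(S(i))$. Then $H(\Psi)=O(\Delta)$. Let $V_i$ be the span of all differences $\psi_j(a)-\psi_j(b)$ with $j\le i$ and $a,b\in\Omega$. Each $i$ raises the dimension by at most $|\Omega|$.

Suppose $V_i\ne V_{i-1}$. Given the letters after $i$, the variable $\Psi\bmod V_{i-1}$ is a nonconstant function of $S(i)$ alone. Its entropy is at least $h_b(\mu_*)$, where $\mu_*$ is the smallest mass of $\mu$. By the chain rule,
\[
H(\Psi)=\sum_iI\big(\Psi;S(i)\,\big|\,S(i+1),\dots,S(n)\big)\ge h_b(\mu_*)\frac{\dim V_n}{|\Omega|}.
\]
So $\log|V_n|=O(\Delta)$.

Let $\Pi$ be a linear projection of $V$ with kernel $V_n$. Replacing $g_k^i$ by $\Pi g_k^i$ changes each additive map by a $V_n$-valued variable, which has entropy $O(\Delta)$. Each $\Pi\psi_i$ is constant on $\Omega$. Subtracting this constant from $\Pi g_1^i$ gives the required maps $\sigma_k^i$.

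\appendices
\section{Proof of lemma \ref{lem:views}}
\label{app:views}

We use natural logarithms here. Let $D_j(P)=D(P\|\nu^n)-D(\pi_j^nP\|\pi_j^n\nu^n)$ be the conditional divergence given $\pi_j^n$. We first prove
\begin{equation}\label{eq:factor}
D_0(P)\le\kappa\sum_{j=1}^tD_j(P).
\end{equation}

Suppose $n=1$ and there is one component. Let $g=\sqrt{P/\nu}$, and take variances under $\nu$. The logarithmic Sobolev inequality of \cite[Theorem A.1]{DSC} gives
\[
D(P\|\nu)\le\frac{\ln(1/\nu_*-1)}{1-2\nu_*}\operatorname{Var}g\le\Big(2+\ln\frac1{\nu_*}\Big)\operatorname{Var}g,
\]
with the fraction read as $2$ at $\nu_*=\frac12$. The case of a single letter is trivial. By connectivity, some joined pair $a,b$ has $(g(a)-g(b))^2\ge|\mathcal W|^{-2}\operatorname{Var}g$. If $\pi_j$ joins them, then
\[
\E\operatorname{Var}(g|\pi_j)\ge\tfrac12\nu_*(g(a)-g(b))^2.
\]
For any density $u^2$, Jensen's inequality gives $\E[u^2\ln u^2]\ge-2\ln\E u\ge\operatorname{Var}u$. Applying this on each level set of $\pi_j$ gives $\E\operatorname{Var}(g|\pi_j)\le D_j(P)$. This proves (\ref{eq:factor}) in the present case.

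In general, condition on $\pi_0^n$, which is a function of each $\pi_j^n$. Then $\nu^n$ becomes a product of PMFs on single components, each with smallest mass at least $\nu_*$. Apply the case just proved to the PMF of $W_i$ given $W^{i-1}$, and sum over $i$. By the chain rule, the divergences of the letters add up to the divergence of $W^n$. By convexity, the divergences of $\pi_j(W_i)$ given $W^{i-1}$ add up to at least the divergence of $\pi_j^n$. Averaging over $\pi_0^n$ gives (\ref{eq:factor}).

Finally, apply (\ref{eq:factor}) to the PMF of $W^n$ given $T$, and average. The average of $D_j$ equals $I(T;W^n|\pi_j^n)+D_j(P)$, and $0\le D_j(P)\le D(P\|\nu^n)$. The lemma follows.

\section{Proof of theorem \ref{thm:bc}}
\label{app:bc}

For $k=2,3$, Fano's inequality gives $H(Y_k^n|M_k)\le nh_b(\delta)+o(n)$. Mrs.\ Gerber's lemma \cite{WZ} states that
\[
H(Y_k^n|M_k)\ge nh_b\big(\delta*h_b^{-1}(H(X_k^n|M_k)/n)\big).
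\]
Hence $H(X_k^n|M_k)=o(n)$. With $Z^n=X_2^n\oplus X_3^n$, it follows that
\[
H(X_k^n)=n(1-h_b(\delta))+o(n),\qquad I(X_2^n;X_3^n)=o(n),\qquad I(M_1;Z^n)=o(n).
\]

We next show that receiver $1$ learns $Z^n$. Let $g(t)=h_b(t*\delta_1)-h_b(\delta_1)$. Let $\alpha(t,\epsilon)$ be the maximum of $I(U;Y)-I(U;Z)$ over PMFs of $(U,X,Z)$ with $P(X=1)=t$ and $P(Z=1)=\epsilon$, where $Y=X\oplus Z\oplus N_1$. The usual cardinality bound on $U$ makes $\alpha$ upper semicontinuous, and $\alpha(t,\epsilon)\le g(t)$. The rate loss lemma of \cite[Section VII]{PP} states that $\alpha(\tau,\epsilon)<g(\tau)$ for $0<\epsilon<1$.

Let $\bar g$ be the tangent to the strictly concave function $g$ at $\tau$; its slope is positive. Then $\bar g(t)-\alpha(t,\epsilon)$ is nonnegative and lower semicontinuous, and it vanishes only if $t=\tau$ and $\epsilon\in\{0,1\}$.

Let $Q_i=(Y_1^{i-1},Z_{i+1}^n)$. Let $t_i$ and $\epsilon_i$ be the conditional probabilities of $X_{1i}=1$ and $Z_i=1$ given $Q_i$. By Fano's inequality and the Csisz\'ar sum identity,
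\begin{align*}
ng(\tau)-o(n)&\le I(M_1;Y_1^n)-I(M_1;Z^n)\\
&=\sum_i\big[I(M_1;Y_{1i}|Q_i)-I(M_1;Z_i|Q_i)\big]\le\sum_i\E\,\alpha(t_i,\epsilon_i).
\end{align*}
The cost constraint gives $\sum_i\E\,\bar g(t_i)\le ng(\tau)+o(n)$. So the average of $\bar g-\alpha$ tends to zero. By compactness, the average of $h_b(\epsilon_i)$ does too. Thus
\[
H(Z^n|Y_1^n)\le\sum_iH(Z_i|Q_i)=o(n).
\]
Also $H(Y_1^n|Z^n)\ge I(M_1;Y_1^n|Z^n)+nh_b(\delta_1)\ge nh_b(\tau*\delta_1)-o(n)$. Therefore
\[
H(Z^n)\le n-nh_b(\tau*\delta_1)+o(n)=H(X_k^n)+\gamma n+o(n).
\]
Since $I(X_2^n;X_3^n)=o(n)$, this also gives $I(Z^n;X_k^n)\le\gamma n+o(n)$.

Let $d_z=d[(X_2^n|Z^n=z);(X_3^n|Z^n=z)]$. By (\ref{eq:bsg}), the average of $d_z$ is at most $2\gamma n+o(n)$. Apply (\ref{eq:pfr}) for each $z$ to obtain $\cH_z$. The two conditional variables are translates of each other, so each is within distance $\frac{11}2d_z$ of $U_{\cH_z}$. Set $\cH=\cH_{Z^n}$. By (\ref{eq:mod}),
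\[
H(\mathcal K_k|Z^n)\le22\gamma n+o(n),\qquad\E\log|\cH|\le H(X_k^n)+22\gamma n+o(n).
\]
The bound $I(\mathcal K_k;X_k^n)\le I(Z^n;X_k^n)+H(\mathcal K_k|Z^n)$ completes the proof.

\end{document}
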